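# WATCH-DOG EFFECTS IN STOCHASTIC LATTICE SYSTEMS OF ARBITRARY SIZE. THE SHARP EXPONENT, CLUSTERING AND LOSS OF MEMORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear stochastic equations of Euler–Belavkin–Kolokoltsov type are studied on a lattice, with an arbitrary complex drift of finite range and Brownian noise independent of the state. If the observed current has a dominant eigenvalue, the mean dispersion per site is at most $\lambda^{-2\min(\kappa,2)+o(1)}$, uniformly in the size of the lattice. Here $\lambda$ is the accuracy of measurement and $\kappa$ is explicit. The exponent is optimal. The state also clusters exponentially, forgets its initial data and, on a chain, obeys an area law.

## I. INTRODUCTION (THE PROBLEM, EARLIER WORK AND GENERAL DISCUSSION)

Juriev (1995) models an observed and controlled image by the equation
$$d\Phi=(A_t+\alpha\lambda^2J^2)\Phi\,dt+\lambda J\Phi\,d\omega ,$$
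where the Brownian motion $\omega$ simulates eye tremor. His Lemma 1 asserts that the long-time mean dispersion of the current $J$ is $K\lambda^{-2}$. His Main Theorem asserts that the dispersion of the coordinate $Q$ vanishes as $\lambda\to\infty$ and the internal parameter $q_R$ tends to $0$. The argument is a sketch, which assumes a slowly varying stationary measure and appeals to Kolokoltsov (1993).

The law of $\omega$ matters. In quantum filtering it is tilted by the Born weight $\|\Phi\|^2$. The limit $\lambda\to\infty$ of a fixed finite system is then well understood (Bauer, Bernard & Tilloy 2015; Benoist *et al.* 2021). We follow Juriev's Definition 1, where $\omega$ is an ordinary Brownian motion and the drift need not be skew-adjoint. No conservation of probability is then available.

In this setting the closest rigorous results concern products of random matrices near a diagonal one. Their behaviour is governed by the exponent of Kesten (1973). This was predicted by Derrida & Hilhorst (1983) and studied by Genovese, Giacomin & Greenblatt (2017), Comets, Giacomin & Greenblatt (2019) and Havret (2019). These works treat matrices of fixed size and use positivity of the entries.

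For many sites, the problem is one of *forced measurement* (Nahum *et al.* 2021). Projective measurements reduce it to percolation (cf. Aharonov 2000), but weak measurements do not. Space-time cluster expansions (Kennedy & Tasaki 1992) fail in the rare regions where the noise is large. The remedies of Fröhlich & Imbrie (1984) and von Dreifus, Klein & Perez (1995) were designed for Gibbs measures, whereas our amplitudes are complex and may cancel. Cheng (2026) proves decay of correlations for complex tensor networks with independent Gaussian entries. Here the interaction is arbitrary and deterministic, and each site receives only a scalar noise.

We solve two problems:

1. to find the true exponent of the watch-dog effect, without positivity or self-adjointness;
2. to prove the effect, together with decay of correlations, with constants independent of the number of sites.

To our knowledge the second problem has not been solved before for weak measurements with state-independent noise. Small denominators are controlled by Cartan's estimate, as in localization theory (Bourgain 2005). The new ingredient is a variational principle (Lemma 4), which replaces the usual induction on scales.

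## II. MATHEMATICAL SET UP (DEFINITIONS AND COMMENTS)

Let $\Lambda\subset\mathbb Z^d$ be finite and $H=\bigotimes_{x\in\Lambda}\mathbb C^q$, with $q\ge2$. Distances are taken in the sup norm. Fix an integer $R\ge1$ and put $X_x=\{y\in\Lambda:|y-x|\le R\}$.

**Definition 1.** Let $A_t=\sum_xA_{x,t}$, where $A_{x,t}$ is any operator on the sites $X_x$, measurable in $t$, with $\|A_{x,t}\|\le h$. Let $J_x$ be a $q\times q$ matrix $J$ acting at $x$. Let $\alpha$ be real and let the $\omega_x$ be independent standard Brownian motions. We consider the Itô equation
$$d\Phi_t=\Big(A_t+\alpha\lambda^2\sum_xJ_x^2\Big)\Phi_t\,dt+\lambda\sum_xJ_x\Phi_t\,d\omega_x .\tag{1}$$

A single site gives the finite-dimensional form of Juriev's equation.

**Definition 2.** Suppose that $J$ has a basis of unit eigenvectors $e_0,\dots,e_{q-1}$, not necessarily orthogonal, with eigenvalues $j_b\in\mathbb C$. Put
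$$\phi_b=j_b-j_0,\qquad \gamma_b=(\tfrac12-\alpha)(j_b^2-j_0^2),\qquad g_b=\operatorname{Re}\gamma_b .$$
The eigenvalue $j_0$ is *dominant* if $g_b>0$ for all $b\ge1$. In that case set
$$\kappa=\min_{b\ge1}\frac{2g_b}{(\operatorname{Re}\phi_b)^2}\in(0,\infty].$$

**We assume dominance**, except in part (ii) of the Proposition below. For $\alpha\ne\frac12$ it holds, after renumbering, for an open dense set of matrices $J$.

The *vacuum* is $\bigotimes_xe_0$. Fix $M\ge1$. An initial vector is *admissible* if it has the form $\bigotimes_x\sum_bc_{x,b}e_b$ with $c_{x,0}=1$ and $|c_{x,b}|\le M$. We write
$$\langle O\rangle_\Phi=\frac{(O\Phi,\Phi)}{\|\Phi\|^2},\qquad D_O(\Phi)=\min_{z\in\mathbb C}\frac{\|(O-z)\Phi\|^2}{\|\Phi\|^2}=\langle O^*O\rangle_\Phi-|\langle O\rangle_\Phi|^2 .$$

**Remark 1.** The drift may be random if it is independent of $\omega$, and it need not vary slowly. A moving current $G_x(t)JG_x(t)^{-1}$, with unitary, uniformly Lipschitz $G_x(t)$, is also covered. Passing to the moving frame only adds bounded one-site terms to the drift.

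## III. MATHEMATICAL ANALYSIS (LEMMAS, THE MAIN THEOREM AND ITS SHARPNESS)

Fix $0<\theta<\min(\kappa,2)$. Constants $C,c>0$ depend only on $d,R,h,J,\alpha,M,\theta$, and $\lambda$ is always large in terms of these data.

Choose $\theta<\theta_1<\theta_2<\theta_3<\min(\kappa,2)$, and then $\beta>0$ with
$$g_b-2\beta\ge\tfrac12\theta_3(\operatorname{Re}\phi_b)^2\qquad(b\ge1).$$
Put $r=(2R+1)^d$ and define $\eta$ by $\theta_1(1-5r\eta)=\theta$. Set
$$\varepsilon=\lambda^{-2},\qquad a=\eta\log(1/\varepsilon),\qquad \zeta=\varepsilon e^{5ra}.$$
Thus $a$ is large and $\zeta^{\theta_1}=\lambda^{-2\theta}$.

Rescale time by $\lambda^2$. This replaces $\lambda$ by $1$ and multiplies the drift by $\varepsilon$. Fix a final time $T=\lambda^2t\ge\beta^{-1}\log(1/\varepsilon)$ and write $T=nS$, with $n$ an integer and $3a/\beta\le S\le6a/\beta$. The initial vector is admissible until further notice.

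A *cell* is a pair $v=(x,k)$ with $x\in\Lambda$ and $1\le k\le n$. It represents the site $x$ during the slab $I_k=[(k-1)S,kS]$, and its *noise* consists of the increments of $\omega_x$ there. Different cells have independent noise. On $\mathbb Z^{d+1}$ we use the metric
$$\rho\big((x,k),(x',k')\big)=\max\big(\lceil|x-x'|/2R\rceil,\ |k-k'|\big).$$
Points at distance $1$ are adjacent. With $\Delta=3(4R+1)^d$, a ball of radius $k\ge1$ has at most $\Delta k^{d+1}$ points. For a set $U$ of cells, $\bar U$ denotes $U$ together with its adjacent cells.

Expand (1) in the Dyson series, using the basis $e_\sigma=\bigotimes_x e_{\sigma_x}$. A *history* $\mathfrak h$ consists of an initial configuration and $N$ *vertices* at distinct times. A vertex at $(x,t)$ changes the configuration on $X_x$ from $\sigma$ to $\sigma'$, possibly with $\sigma'=\sigma$. Let $\mu$ be counting measure on the discrete data times Lebesgue measure on the ordered vertex times. Up to a nonzero scalar, the solution is
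$$\Psi=\int w(\mathfrak h)\,e_{\sigma(T)}\,d\mu,$$
$$w=\prod_xc_{x,\sigma_x(0)}\prod_{\text{vertices}}\varepsilon A_{x,t}(\sigma',\sigma)\ \exp\sum_x\int_0^T\big(\phi_{\sigma_x}d\omega_x-\gamma_{\sigma_x}dt\big).$$
The stochastic integrals are finite sums of increments. The series converges absolutely for every continuous noise path, real or complex. The propagator is invertible, so $\Psi\ne0$.

Subtracting a scalar from $A_{x,t}$, we may assume that its vacuum-to-vacuum entry is zero, and we discard such vertices. All other entries are bounded by $C$.

A cell $(x,k)$ is *excited* if the time $T_{(x,k)}$ spent in $I_k$ with $\sigma_x\ne0$ is positive. Let $E(\mathfrak h)$ be the set of excited cells. Define the *pinned vectors*
$$\Psi(B)=\int_{E(\mathfrak h)\cap B=\emptyset}w\,e_{\sigma(T)}\,d\mu .$$
The vector $\Psi(B)$ depends only on the noise outside $B$. Also put
$$W(U)=\int_{E(\mathfrak h)=U}w\,L_{\mathfrak h}\,d\mu,\qquad L_{\mathfrak h}=\bigotimes_{x:\,\sigma_x(T)\ne0}|e_{\sigma_x(T)}\rangle\langle e_0| .$$
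Note that $\|L_{\mathfrak h}\|=1$ and $W(\emptyset)=1$.

**Lemma 1.** *Histories for which $U$ is a union of components of $E$ correspond, up to null sets, to pairs $(\mathfrak h_1,\mathfrak h_2)$ with $E(\mathfrak h_1)=U$ and $E(\mathfrak h_2)\cap\bar U=\emptyset$. Measures and weights multiply, and $e_{\sigma(T)}=L_{\mathfrak h_1}e_{\sigma_2(T)}$. Hence, for $B'\subset B$,*
$$\Psi(B\setminus B')=\sum_UW(U)\,\Psi(B\cup\bar U).\tag{2}$$
*The sum runs over the sets $U$, including $\emptyset$, that avoid $B\setminus B'$ and whose components all meet $B'$.*

*Proof.* For a vertex at $x$ in slab $k$, the cells $X_x\times\{k\}$ are mutually adjacent and at least one is excited. So the vertex belongs to exactly one component, and its matrix entry depends only on that component. The remaining factors of $w$ equal $1$ on unexcited cells. For the same reasons, superposing $\mathfrak h_1$ and $\mathfrak h_2$ gives a valid history. To obtain (2), let $U$ be the union of the components of $E$ that meet $B'$. ∎

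For a cell $v=(x,k)$ consider the processes
$$Y_b(t)=(\operatorname{Re}\phi_b)\,\omega_x(t)-(g_b-2\beta)t,\qquad b\ge1 .$$
Let $\nu_v$ be the largest number of non-overlapping subintervals of $I_k$ on each of which some $Y_b$ rises by at least $a$. Put $m_v=e^{a\nu_v}$ and $m(U)=\prod_{v\in U}m_v$.

**Lemma 2.** *We have $\mathbf P(m_v>1)\le e^{-\theta_2a}$ and $\mathbf Em_v^{\theta_2}\le2$. For $U\ne\emptyset$, $v\in U$ and $s>0$,*
$$\int_{E=U}|w|\,e^{aN/2}\,d\mu\le\zeta e^{-a|U|}m(U),\tag{3}$$
$$\int_{E=U}|w|\,e^{aN/4}e^{-sT_v}\,d\mu\le Cs^{-1}e^{-a|U|}m(U).\tag{4}$$

*Proof.* The process $e^{\theta_3Y_b}$ is a supermartingale. A rise that starts in a given unit interval is at most the oscillation on that interval plus the largest rise from its right end. These two quantities are independent. The first has all exponential moments, and the second exceeds $y$ with probability at most $e^{-\theta_3y}$. Hence
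$$p:=\mathbf P(\nu_v\ge1)\le CSe^{-\theta_3a}\le\tfrac12e^{-\theta_2a}.$$
The strong Markov property gives $\mathbf P(\nu_v\ge i)\le p^i$, and the first two claims follow.

Let $N_v$ count the vertices that touch the cell $v$, so that $\sum_v N_v\le rN$. The history is constant on at most $N_v+1$ segments of $v$. A segment on which $Y_b$ rises by $y\ge0$ contains $\lfloor y/a\rfloor$ non-overlapping rises by $a$. So the real part of the exponent contributed by $v$ is at most
$$a(N_v+1+\nu_v)-2\beta T_v .$$
If $v$ is excited and $N_v=0$, then $T_v=S$. Thus $a(N_v+1)-\beta T_v\le4aN_v-2a$ for every excited cell, and
$$|w|\le m(U)\,(Me^{-2a})^{|U|}\,(C\varepsilon e^{4ra})^N\,e^{-\beta\sum_v T_v}.$$

The histories with $E=U$ and $N$ vertices have measure at most $q^{|U|}(rq^rS|U|)^N/N!$. Moreover, $CS\varepsilon e^{4ra+a/2}\le\zeta/2$, and
$$\sum_{N\ge1}\frac{(\zeta|U|/2)^N}{N!}\le\frac\zeta2e^{|U|}.$$
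If $N=0$, some site stays excited throughout, which gives a factor $e^{-\beta T}\le\varepsilon\le\zeta/2$. Since $eqM\le e^a$, this proves (3).

For (4), list the vertex times and the two ends of the slab of $v$. Then $T_v$ is at least the distance between two entries of the list, so $e^{-sT_v}\le\sum_{i<i'}e^{-s|t_i-t_{i'}|}$. In the preceding count, each term gains a factor $2/(sS)$. This comes from integrating over one vertex time, or from $e^{-sS}\le1/(sS)$ for the two ends. The number of terms is at most $(N+2)^2\le4e^{aN/4}$. ∎

There are at most $(e\Delta)^k$ connected sets $\Gamma$ of $k$ cells containing a given cell $v$. Therefore, with $K_0=16e^{8\Delta}$,
$$\sum_{\Gamma\ni v}(K_0e^{-a/2})^{|\Gamma|}\le1,\qquad \sum_U(K_0e^{-a/2})^{|U|}\le2^{|B'|}.\tag{5}$$
The second sum runs over the sets $U$ whose components all meet $B'$.

Fix an *anchor* $o\in\mathbb Z^{d+1}$ that is not a cell.

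**Definition 3.** A set $B$ of cells is *stable* if $\Psi(B)\ne0$ and
$$\|\Psi(B\cup Z)\|\,m(Z)\le e^{2|Z|}\|\Psi(B)\|\tag{6}$$
for every set $Z$ of cells, disjoint from $B$, in which each cell is joined to $B\cup\{o\}$ by a chain of adjacent cells of $Z$.

Stability of $B$ depends only on the noise outside $B$.

**Lemma 3.** *Let $B'\subset B$, and fix the noise outside $B$ so that $B$ is stable. Then*
$$\|\Psi(B\setminus B')-\Psi(B)\|\le\zeta\,2^{|B'|}m(B')\,\|\Psi(B)\|.\tag{7}$$
*If $s\ge(|B'|+S)^2$, then, with respect to the noise in $B'$,*
$$\mathbf P\Big(\|\Psi(B\setminus B')\|\le e^{-s^{18}}\|\Psi(B)\|\Big)\le e^{-s}.\tag{8}$$

*Proof.* For each $U$ in (2), inequality (6) with $Z=\bar U\setminus B$ gives
$$\|\Psi(B\cup\bar U)\|\,m(U\setminus B)\le e^{2\Delta|U|}\|\Psi(B)\|.\tag{9}$$
Together with (3) and (5), this proves (7).

To prove (8), let $B'\ne\emptyset$ and note that $s$ is large. We reduce the noise to finitely many Gaussian variables and find a complex value of them at which the excitations are suppressed.

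Cut each cell of $B'$ into $\lceil sS\rceil$ equal intervals of length $\tau\le1/s$. There are $N'\le s^2$ intervals in all. On the $i$-th interval the noise is a Brownian bridge plus a linear function with increment $\sqrt\tau\,z_i$. The $z_i$ are standard Gaussian variables, independent of each other and of the bridges.

Except with probability $2s^2e^{-2s}$, all the bridges are bounded by $1$. Fix such bridges and define
$$F(z)=\frac{(\Psi(B\setminus B'),\Psi(B))}{\|\Psi(B)\|^2},\qquad z\in\mathbb C^{N'}.$$
At $z=0$ the noise oscillates by at most $2$ in each cell of $B'$, so $m(B')=1$. Passing from $0$ to $z$ multiplies the weight of a history by $\exp(\sqrt\tau\sum_iz_i\bar\phi_i)$, where $\bar\phi_i$ is the time average of $\phi_\sigma$ on the $i$-th interval. The vectors $\Psi(B\cup\bar U)$ do not change. The proof of (7) therefore shows that $F$ is entire and
$$|F(z)|\le(1+2^{|B'|})\,e^{C\sqrt{|B'|S}\,|z|}\le e^{s(1+|z|)}.\tag{10}$$

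Let $G$ be an auxiliary standard Gaussian vector in $\mathbb R^{N'}$, and substitute
$$z_i(G)=-(1-2\alpha)sj_0\sqrt\tau+\sqrt{-(1-2\alpha)s}\;G_i .$$
Averaged over $G$, the multiplier of a history becomes
$$\prod_i\exp\big(-s\tau(\tfrac12-\alpha)(\bar\phi_i^{\,2}+2j_0\bar\phi_i)\big).$$
On an interval with constant state $b$, the factor is $e^{-s\tau\gamma_b}$. At most $rN$ intervals have a non-constant state, and $s\tau\le1$. With $g=\min_{b\ge1}g_b$, the modulus of the product is thus at most
$$e^{CN}\exp\Big(-sg\sum_{v\in B'}T_v\Big),\qquad\text{where }e^{CN}\le e^{aN/4}.$$
Factor each term of (2) over the components of $U$. Apply (4) to one cell of $B'$ in each component, and then use (9) and (5). This gives
$$|\mathbf E_GF(z(G))-1|\le(1+C/s)^{|B'|}-1\le Cs^{-1/2}.\tag{11}$$

We have $|z(G)|\le Cs^{3/2}+C\sqrt s\,|G|$ and $\mathbf Ee^{|G|^2/4}=2^{N'/2}$. Hence (10) gives $\mathbf E|F(z(G))|^2\le e^{Cs^3}$, while $\mathbf P(|G|>s^2)\le2^{N'/2}e^{-s^4/4}$. By Cauchy–Schwarz, the event $|G|>s^2$ contributes less than $\frac14$ to the mean in (11). So $|F(z_0)|\ge\frac14$ at some point with $|z_0|\le s^3$.

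Apply Lemma 6 of the Appendix with $P=s^3$. The probability in (8) is then at most $2s^2e^{-2s}+e^{-s^3}\le e^{-s}$. ∎

We now select a stable set. For finite $B\subset\mathbb Z^{d+1}$ let
$$\ell(B)=\min\sum_{i=1}^{|B|}\sqrt{\rho(v_{i-1},v_i)},\qquad v_0=o,$$
where the minimum is over all orderings $v_1,v_2,\dots$ of $B$. Subadditivity of the square root gives two properties.

- **(L1)** Deleting points does not increase $\ell$. Adding a point at distance $\rho_0$ from $B\cup\{o\}$ increases it by at most $2\sqrt{\rho_0}$.
- **(L2)** Take a run of consecutive points in an optimal ordering. Suppose that the step entering it, and the step leaving it if there is one, have length at least $\rho_0$. Deleting the run decreases $\ell$ by at least $\frac12\sqrt{\rho_0}$.

For (L2), use $\sqrt{\rho'}+\sqrt{\rho''}-\sqrt{\rho'+\rho''}\ge(2-\sqrt2)\sqrt{\rho_0}$ when $\rho',\rho''\ge\rho_0$.

Among all sets of cells, let $B^*$ maximize
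$$\mathcal F(B)=\|\Psi(B)\|\,m(B)\,e^{-\ell(B)},$$
with ties broken by a fixed rule.

**Lemma 4.** *The set $B^*$ is stable. For fixed $K\ge1$ and $0<\delta\le1$, and for $\lambda$ large also in terms of $K$ and $\delta$,*
$$\sum_{B\ne\emptyset}K^{|B|}\,\mathbf P(B^*=B)^\delta\le e^{-c\delta\sqrt a}.\tag{12}$$

*Proof.* Stability follows from maximality, (L1) and $\mathcal F(\emptyset)>0$.

Every $v\in B^*$ has $m_v>1$. Otherwise maximality and (L2) would give $\|\Psi(B^*\setminus\{v\})\|\le e^{-1/2}\|\Psi(B^*)\|$, contradicting (7). Hence
$$\mathbf P(B^*=B)\le e^{-\theta_2a|B|}.\tag{13}$$

Fix $B\ne\emptyset$ and an optimal ordering, with step lengths $\rho_i$. Let $n_k$ be the number of steps with $\rho_i\ge2^k$. Choose $k\ge0$ to maximize $\mathcal N=2^{k/250}n_k$. Then
$$|B|\le\mathcal N,\qquad \Sigma(B):=\sum_i\rho_i^{1/500}\le2\sum_{k'\ge0}2^{k'/500}n_{k'}\le C\mathcal N .$$

*Case 1: $2^{k/125}\le S$.* Here $\mathcal N\le\sqrt S\,|B|$, so (13) is at most $e^{-c\sqrt a\,\mathcal N}$.

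*Case 2: $2^{k/125}>S$.* Here $k$ is large. Cut the ordering at the steps of length at least $2^k$. This produces $n_k$ runs entered by such a step. At least half of them have at most $2^{1+k/250}$ cells; call these *small*.

If $B^*=B$, then $B$ is stable, and by (L2) every small run $B'$ satisfies
$$\|\Psi(B\setminus B')\|\le m(B')\exp(-\tfrac12\,2^{k/2})\,\|\Psi(B)\|.\tag{14}$$
The event (14) depends only on the noise in $B'$ and outside $B$, because the other runs remain pinned. So these events are **conditionally independent given the noise outside $B$**.

Take $s=2^{k/50}$. Then $s\ge(|B'|+S)^2$ and $s^{18}\le\frac14 2^{k/2}$. Thus (14) implies either $\log m(B')\ge s^{18}$ or the event in (8). By Lemmas 2 and 3, its conditional probability is at most
$$2^{|B'|}e^{-\theta_2s^{18}}+e^{-s}\le2e^{-s}.$$
Consequently
$$\mathbf P(B^*=B)\le(2e^{-s})^{n_k/2}\le e^{-sn_k/4}\le e^{-S^2\mathcal N/4}.$$

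In both cases $\mathbf P(B^*=B)\le e^{-c\sqrt a\,\Sigma(B)}$. The steps of its ordering determine $B$, and
$$\sum_{\rho\ge1}\Delta\rho^{d+1}\exp\big(-c\delta\sqrt a\,\rho^{1/500}\big)\le Ce^{-c\delta\sqrt a}.$$
Summing the geometric series in $|B|$ proves (12), after decreasing $c$. ∎

**Lemma 5.** *We have $\mathbf E\big(2^{|B^*|}m(B^*)\big)^{\theta_1}\le2$. The variable $\xi=\log(\mathcal F(B^*)/\|\Psi\|)\ge0$ satisfies $\mathbf P(\xi>y)\le Ce^{-y^{1/100}}$, and*
$$\|\Psi(B)\|\,m(B)\le e^{\xi+\ell(B)}\|\Psi\|\qquad\text{for all }B\text{ simultaneously.}\tag{15}$$

*Proof.* By Hölder's inequality and Lemma 2, a nonempty $B$ contributes at most $8^{|B|}\mathbf P(B^*=B)^{1-\theta_1/\theta_2}$ to the expectation. Now apply (12). Inequality (15) restates maximality.

Since $\mathbf P(\xi>0)\le e^{-c\sqrt a}$, the tail bound holds when $y^{1/100}\le c\sqrt a$. For larger $y$ put $s=(y/2)^{1/18}$, so that $S\le\sqrt s/2$. If $\xi>y$, at least one of the following occurs:

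- $\log m(B^*)>s^{18}$;
- $|B^*|>\sqrt s/2$;
- $B^*=B$ for some $B$ with $|B|\le\sqrt s/2$ and $\|\Psi\|\le e^{-s^{18}}\|\Psi(B)\|$.

By the moment bound and (12), the first two events have total probability at most $Ce^{-\sqrt s/2}$. By (8) with $B'=B$, and by (12), the third has probability at most
$$\sum_B\min\big(e^{-s},\mathbf P(B^*=B)\big)\le e^{-s/2}\sum_B\mathbf P(B^*=B)^{1/2}\le2e^{-s/2}.\qquad∎$$

**Main Theorem.** *Assume that $j_0$ is dominant, and let $0<\theta<\min(\kappa,2)$. There are $\lambda_0,C,c>0$, depending only on $d,R,h,J,\alpha,M,\theta$, with the following properties. Let $\Lambda$ and $A_t$ be arbitrary as in Definition 1, let $\lambda\ge\lambda_0$ and $t\ge C\lambda^{-2}\log\lambda$, and let $\Phi_0$ be admissible. Then there are random variables $\xi_x\ge0$, $x\in\Lambda$, with $\mathbf P(\xi_x>y)\le Ce^{-y^{1/100}}$, such that (a)–(d) hold.*

**(a) Watch-dog effect.** *For all complex $f_x$ and every one-site operator $Q$,*
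$$\mathbf E\,D_{\sum_xf_xJ_x}(\Phi_t)\le C\lambda^{-2\theta}\sum_x|f_x|^2,\qquad \mathbf E\,D_{Q_x}(\Phi_t)\le C\big(D_Q(e_0)+\|Q\|^2\lambda^{-2\theta}\big).$$

**(b) Clustering.** *If $O$ acts on a set $X\ni x$ and $O'$ acts on sites at distance at least $l\ge1$ from $X$, then*
$$|\langle OO'\rangle_{\Phi_t}-\langle O\rangle_{\Phi_t}\langle O'\rangle_{\Phi_t}|\le C_X\|O\|\,\|O'\|\,e^{4\xi_x}\lambda^{-cl}.$$
*The constant $C_X$ depends additionally only on the diameter of $X$.*

**(c) Loss of memory.** *Let $\Phi'_t$ be a second solution with admissible initial data and the same noise, and let $\xi'_x$ be its variables. Then, for $O$ as in (b),*
$$|\langle O\rangle_{\Phi_t}-\langle O\rangle_{\Phi_t'}|\le C_X\|O\|\,e^{2\xi_x+2\xi_x'}e^{-c\lambda^2t}.$$

**(d) Area law.** *If $d=1$, the entanglement entropy of the normalized state across the cut between $x$ and $x+1$ is at most $C(1+\xi_x)$.*

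**(e) General initial data.** *For every $\Phi_0\in H$ whose vacuum coefficient in the basis $e_\sigma$ is nonzero, the bounds (a) hold for $\limsup_{t\to\infty}$ of the left sides, with the same constants.*

*Proof.* Let $\xi_x$ and $B^*$ correspond to the anchor $o=(x,n+1)$.

*One-site estimate.* Let $\pi$ be the spectral projection of $J$ onto $e_0$, and let $\Pi=1-\pi$. Put $v=(x,n)$ and $\Theta=\zeta2^{|B^*|}m(B^*)$. Apply (2) with $B=B'=B^*\cup\{v\}$. The operator $\Pi_x$ annihilates the terms with $v\notin U$. Since $v$ is adjacent to $o$, stability of $B^*$ applies to the other terms. With (3) and (5) it gives
$$\|\Pi_x\Psi\|\le C\Theta\,\|\Psi(B^*)\|.$$
If $\Theta\le\frac12$, then (7) gives $\|\Psi\|\ge\frac12\|\Psi(B^*)\|$. In all cases, therefore, $\|\Pi_x\Psi\|\le C\min(1,\Theta)\|\Psi\|$. Since $\theta_1<2$, Lemma 5 yields
$$\mathbf E\,\frac{\|\Pi_x\Psi\|^2}{\|\Psi\|^2}\le C\,\mathbf E\Theta^{\theta_1}\le C\lambda^{-2\theta}.\tag{16}$$
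Apply $Q_x-\langle Q\rangle_{e_0}$ to $\Psi=\pi_x\Psi+\Pi_x\Psi$. This proves the second bound in (a). In particular, $\mathbf ED_{J_x}\le C\lambda^{-2\theta}$.

*Parts (b) and (c).* For (b), let $\Psi^1=\Psi^2=\Psi$. For (c), let $\Psi^1,\Psi^2$ be the two solutions and take $O'=1$. In both cases we must bound
$$\mathcal Q=\big((O\otimes1-1\otimes O)(O'\otimes1)\,\Psi^1\otimes\Psi^2,\ \Psi^1\otimes\Psi^2\big)$$
divided by $\|\Psi^1\|^2\|\Psi^2\|^2$.

Expand all four vectors in histories, and put $B=X\times\{n\}$. Take the union of the four excited sets, and let $U$ be the union of its components that meet $B$. By Lemma 1, the contribution of $U$ is a sum over $U_1\cup U_2\cup U_3\cup U_4=U$. In each term the $i$-th vector is replaced by $W(U_i)\Psi(B\cup\bar U)$, formed with its own initial data.

Call $U$ *short* if it contains no last-slab cell in the support of $O'$ in case (b), or no first-slab cell in case (c). Short sets contribute zero. To see this, let $X'=\{y:(y,n)\in B\cup U\}$. The pinned vectors equal the vacuum on $X'$. The operators $O$ and $W(U_i)$ act inside $X'$, and $O'$ acts outside it. Also, $W(U_i)$ is the same operator for both solutions. Each term thus factors into a part on $X'$ and a part independent of the $U_i$. The first part changes sign when the two replicas are exchanged, so the terms cancel.

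Every other $U$ has at least $k_0$ cells, where $k_0=l/2R$ in (b) and $k_0=n$ in (c). By (L1), $\ell(B\cup\bar U)\le\ell(B)+2\Delta|U|$. There are at most $16^{|U|}$ choices of the $U_i$, and $\sum|U_i|\ge|U|$. Hence (3), (15) and (5) give
$$\frac{|\mathcal Q|}{\|\Psi^1\|^2\|\Psi^2\|^2}\le2\|O\|\|O'\|\,e^{2\xi^1_x+2\xi^2_x+4\ell(B)}\sum_{|U|\ge k_0}(K_0e^{-a})^{|U|}\le C_X\|O\|\|O'\|\,e^{2\xi^1_x+2\xi^2_x}e^{-ak_0/2}.$$
Since $a=2\eta\log\lambda$ and $an\ge\beta T/6$, both assertions follow.

*The first bound in (a).* Use the preceding results with some $\theta'\in(\theta,\min(\kappa,2))$. Put $C_{xy}=\langle J_y^*J_x\rangle-\langle J_y^*\rangle\langle J_x\rangle$. Cauchy–Schwarz gives $\mathbf E|C_{xy}|\le C\lambda^{-2\theta'}$. Part (b), the tail of $\xi_x$ and the bound $|C_{xy}|\le C$ give $\mathbf E|C_{xy}|\le C\exp(-|x-y|^{1/100})$. A weighted geometric mean of these two estimates yields $\sum_y\mathbf E|C_{xy}|\le C\lambda^{-2\theta}$. Now use $2|f_xf_y|\le|f_x|^2+|f_y|^2$.

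*Part (d).* For an integer $l\ge1$ put $X=\Lambda\cap(x,x+l]$. Write $\Psi=\sum_\sigma e_\sigma\otimes\Psi_\sigma$, where $\sigma$ runs over configurations on $X$. The corresponding coefficient maps have norm at most $C^l$.

Expand $\Psi_\sigma\otimes\Psi_\sigma$ in pairs of histories. Call a component of the joint excited set a *bridge* if it has last-slab cells both to the left and to the right of $X$. In a pair without bridges, exchange the two histories on the components that have a last-slab cell to the left of $X$. This preserves the weight and the common final configuration on $X$. So the sum over such pairs is invariant under the swap $\mathsf S$ of the left tensor factors.

By inclusion–exclusion and Lemma 1, the remaining pairs give a signed sum over nonempty unions $U$ of mutually non-adjacent bridges. Its terms are the $\sigma$-coefficients of
$$W(U_1)\Psi(\bar U)\otimes W(U_2)\Psi(\bar U),\qquad U_1\cup U_2=U.$$
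A bridge $\Gamma$ has at least $l/2R$ cells and has a last-slab cell within distance $|\Gamma|$ of $o$. Hence $\ell(\bar U)\le4\Delta|U|$, and there are at most $Ck(e\Delta)^k$ possible bridges of size $k$. By (3) and (15),
$$\|(1-\mathsf S)\,\Psi_\sigma\otimes\Psi_\sigma\|\le C^le^{2\xi_x}e^{-al/4R}\|\Psi\|^2 .$$

For a vector with Schmidt coefficients $s_1\ge s_2\ge\dots$, the square of the left side is $2\sum_{i\ne i'}s_i^2s_{i'}^2\ge(\sum_{i\ge2}s_i^2)^2$. Replace each $\Psi_\sigma$ by its leading Schmidt term and sum over $\sigma$. Since $a$ is large, $\Psi$ lies within $e^{\xi_x-l}\|\Psi\|$ of a vector of Schmidt rank at most $q^l$ across the cut.

So the Schmidt probabilities of $\Psi$ satisfy $\sum_{i>q^l}p_i\le e^{2\xi_x-2l}$ for all $l\ge1$. It follows that $\sum_ip_i\log i\le C(1+\xi_x)$. Gibbs' inequality, with comparison weights $6/(\pi i)^2$, gives (d).

*Part (e).* Here $\Lambda$, $\lambda$ and $\Phi_0$ are fixed and $T\to\infty$. Normalize the vacuum coefficient of $\Phi_0$ to $1$. Admissible vectors span $H$, so $\Psi=\sum_i\mathsf c_i\Psi^i$, where the $\Psi^i$ have admissible initial data and $\sum_i\mathsf c_i=1$.

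Let $B_0=\Lambda\times\{1\}$. For $B\supset B_0$, the vector $\Psi^i(B)$ does not depend on $i$. It is a pinned vector of the system started from the vacuum at time $S$. Let $\tilde B$ be the maximizer for that system, with an anchor in $B_0$, and put $B=B_0\cup\tilde B$.

By (L1), $B$ satisfies (6) up to an extra factor $e^K$, where $K$ depends only on $\Lambda$. The proof of (7) gives
$$\|\Psi^i\|\le e^K\big(1+2^{|B|}m(B)\big)\|\Psi(B)\|.$$
By Lemmas 2 and 5, this prefactor is tight as $T\to\infty$.

For each possible value of $B$, repeat the proof of (8) with $B'=B$ and $F=\sum_i\mathsf c_iF_i$. Estimates (10) and (11) acquire only the factor $e^K\sum|\mathsf c_i|$. So (8) holds for $\Psi$ once $s$ exceeds a further threshold independent of $T$. Summing over $B$ as in Lemma 5 shows that $\|\Psi(B)\|/\|\Psi\|$ is tight. Hence every ratio $\|\Psi^i\|/\|\Psi\|$ is tight.

Apply (c) with $X=\Lambda$ and $O$ the orthogonal projection onto $\Psi^1$. This is legitimate because (c) holds for all $O$ simultaneously. The angles between the $\Psi^i$ tend to zero in probability. By tightness, so does the angle between $\Psi$ and $\Psi^1$. Each dispersion is a continuous function on the projective space of $H$, and (e) follows. ∎

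Two solvable examples show that the exponent and the hypotheses cannot be improved in general. Both are diffusions of the type studied by Comets, Giacomin & Greenblatt (2019).

**Proposition.** *Let $|\Lambda|=1$.*

*(i) For every self-adjoint $J$ with a dominant eigenvalue there is a constant drift such that, for $\Phi_0=e_0$ and $\lambda\to\infty$,*
$$\lim_{t\to\infty}\mathbf ED_J(\Phi_t)\asymp\begin{cases}\lambda^{-2\kappa},&\kappa<2,\\ \lambda^{-4}\log\lambda,&\kappa=2,\\ \lambda^{-4},&\kappa>2.\end{cases}$$

*(ii) For $J=\operatorname{diag}(1,-1)$, $A=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\Phi_0=(1,1)$, the limit is asymptotic to $1/(2\log\lambda)$.*

*Proof.* (i) Let $b$ attain $\kappa$ and take $A=|e_b\rangle\langle e_0|$. The ratio $z$ of the $e_b$ and $e_0$ coordinates has the law of $\varepsilon\int_0^Te^{\phi_b\omega(t)-g_bt}dt$, and $D_J=\phi_b^2z^2/(1+z^2)^2$.

By Dufresne (1990), $\int_0^\infty e^{2(\omega(t)-\kappa t)}dt$ has the law of $1/(2\mathsf G)$, where $\mathsf G$ is a gamma variable of shape $\kappa$. With $\delta=2\varepsilon/\phi_b^2$, the limit is therefore
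$$\frac{\phi_b^2}{\Gamma(\kappa)}\int_0^\infty\frac{\delta^2y^{\kappa+1}e^{-y}}{(y^2+\delta^2)^2}\,dy .$$
Splitting the integral at $y=\delta$ and $y=1$ gives the three orders.

(ii) The logarithm $y$ of the ratio of the coordinates solves $dy=-2\varepsilon\sinh y\,dt+2\,d\omega$. This diffusion is ergodic, with invariant density proportional to $e^{-\varepsilon\cosh y}$. The normalizing integral is asymptotic to $2\log(1/\varepsilon)$. Finally, $D_J=\cosh^{-2}y$, whose integral over the line is $2$. ∎

**Comment.** For $\alpha=0$, the matrices $\operatorname{diag}(1,-2)$, $\operatorname{diag}(0,1)$ and $\operatorname{diag}(1,2)$ give the orders $\lambda^{-2/3}$, $\lambda^{-2}$ and $\lambda^{-4}$. So no universal law $K\lambda^{-2}$ holds for (1).

Example (ii) shows that without dominance there may be no power law at all. Embedding it as a block of $J=\operatorname{diag}(0,1,-1)$, with $\alpha=0$, shows that the condition on $\Phi_0$ in (e) cannot be dropped.

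**Remark 2.** Estimate (16) gives
$$\lim_{\lambda\to\infty}\limsup_{t\to\infty}\mathbf ED_{Q_x}(\Phi_t)=D_Q(e_0).$$
Thus Juriev's limit, taken with $\lambda\to\infty$ first, vanishes exactly when $D_Q(e_0)\to0$ as $q_R\to0$. His comparison of $J$ with $(Q-u)^{-1}$, where $u$ is the sight point, enters as follows. If $\|J-(Q-u)^{-1}\|\le\delta$ and $j_0\ne0$, apply $Q-u$ to $(J-(Q-u)^{-1})e_0$. This gives $D_Q(e_0)\le\delta^2\|Q-u\|^2/|j_0|^2$.

## IV. CONCLUSIONS (SUMMARY OF RESULTS)

First, the watch-dog effect holds for every bounded finite-range drift and every current with a dominant eigenvalue. No assumption on stationary measures is needed.

Second, its optimal exponent is $2\min(\kappa,2)$, which depends on both the current and the counterterm.

Third, neither the threshold for $\lambda$ nor the dispersion per site grows with the number of sites. Above the threshold the state has exponentially decaying correlations and, on a chain, bounded mean entanglement.

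## V. REMARKS ON APPLICATIONS AND GENERALIZATIONS

**Remarks on applications.** By (a), one value of $\lambda$ keeps the stochastic cores small in mean on a screen of any size. By (c), the same observation erases local initial data at a rate of order at least $\lambda^2$. In the dominant regime, therefore, small cores do not mean that information is preserved. This limits the use of large $\lambda$ to maintain coherence, which Juriev (1995) proposed.

**Remarks on generalizations.** Definition 2 must be checked for each discretization of a $q_R$-affine current, and we have not done this for any particular one. The constants depend on the one-site matrix $J$, and the threshold $\lambda_0$ is not optimized. The proof does not cover drifts that react to the noise, or self-interacting tremor, since both destroy the independence of cells. We do not prove an area law for $d\ge2$.

## APPENDIX. SMALL VALUES OF ENTIRE FUNCTIONS

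We use Cartan's estimate in the following form (Levin 1996, Lecture 11). Let $\varphi$ be holomorphic on $|z|\le2e\varrho$, with maximum modulus $M_\varphi$ there and $\varphi(0)\ne0$. Let $0<\delta<1$. Then
$$\log\frac{|\varphi(z)|}{|\varphi(0)|}\ge-C\log\frac2\delta\,\log\frac{M_\varphi}{|\varphi(0)|}$$
on $|z|\le\varrho$, outside discs whose radii sum to at most $\delta\varrho$. The constant $C$ is absolute.

The next lemma is a crude consequence. Sharper sublevel estimates are due to Nazarov, Sodin & Volberg (2003).

**Lemma 6.** *Let $P$ exceed an absolute constant, and let $N\le P$. Let $F$ be entire on $\mathbb C^N$ with $|F(z)|\le e^{P(1+|z|)}$, and suppose that $|F(z_0)|\ge\frac14$ for some $|z_0|\le P$. Then a standard Gaussian vector $G\in\mathbb R^N$ satisfies*
$$\mathbf P\big(|F(G)|\le e^{-P^6}\big)\le e^{-P}.$$

*Proof.* Write $z_0=x+iy$. Apply Cartan's estimate to $z\mapsto F(z_0+zy)$, with $\varrho=2$ and $\delta=\frac14$. The exceptional discs cannot cover the segment $[-1,1]-i$. So there is a real point $x_0$ with $|x_0|\le2P$ and $\log|F(x_0)|\ge-CP^2$.

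For each real unit vector $\mathbf e$, apply the estimate to $z\mapsto F(x_0+z\mathbf e)$, with $\varrho=P^2$ and $\delta=e^{-P^2}$. It gives $\log|F|\ge-CP^5>-P^6$ on $[0,\varrho]$, outside a set of length at most $2\delta\varrho$.

Use polar coordinates about $x_0$, and note that $(2\pi)^{-N/2}|S^{N-1}|\le1$. The bad part of the ball of radius $\varrho$ has Gaussian measure at most $2\delta\varrho^N\le2e^{-P^2}P^{2P}$. The complement of the ball has measure at most $2^{N/2}e^{-P^4/16}$. The sum is less than $e^{-P}$. ∎
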